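\documentclass[12pt]{amsart}
\usepackage{geometry, amssymb}
\title[A short proof of Kakde's description of $K_1$]{A short proof of Kakde's description of $K_1$ of some Iwasawa algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Conj}{\operatorname{Conj}}
\newcommand{\ver}{\operatorname{ver}}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a finite unramified extension $K$ of $\mathbb{Q}_p$, with valuation ring $O$. Let $\G$ be a one dimensional pro-$p$ Lie group which maps onto $\mathbb{Z}_p$. Extending work of K. Kato \cite{Kato}, M. Kakde described the Whitehead group of the Iwasawa algebra of $\G$ over $O$ by means of congruences between norms to commutative Iwasawa algebras. In this paper we give a short proof of that description.

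The description exists in two forms. The preprint \cite{K10} uses only the subgroups which are cyclic modulo a fixed open central subgroup $Z$. \emph{That form is false as stated.} For example, let $p$ be odd, $\G=(\mathbb{Z}/p)^2\times\mathbb{Z}_p$ and $Z=\mathbb{Z}_p$. The Iwasawa algebra is commutative and local, so $SK_1$ is trivial. An element $h\in\G$ of order $p$ has norm $h^{[\G:U]}=1$ for every $U\supseteq Z$ with $U/Z$ cyclic, so the map claimed to be an isomorphism is not injective. In section \ref{cyclic} we show that both main theorems of \cite{K10} fail whenever $\G/Z$ is not cyclic.

The published form \cite[section 5]{K13}, stated for odd $p$, uses the abelianisations of all subgroups containing $Z$ and one more congruence. We prove this form in full, for every prime including $2$ (theorems \ref{main1} and \ref{main2}). It contains the theorems of \cite{K10} in every case in which they are true.

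Kakde's proof, and its streamlined version by P. Schneider and O. Venjakob \cite{SV}, apply the five lemma to the exact sequence of the integral logarithm of R. Oliver and M. Taylor. They quote that sequence, which rests on theorems of Oliver \cite{Oliver} and C.T.C. Wall \cite{Wall}. They also construct a second integral logarithm on the completion of the localised Iwasawa algebra. Two arguments allow us to do without all of this.

First, we prove the congruences by inserting a formal variable. This reduces them to the case of a binomial $1-rX^ng$, and it treats the Iwasawa algebra, its localisation and the completion at once. Second, for the converse we need only one fact about the image of the integral logarithm: for a finite $p$-group it contains the square of the augmentation ideal, modulo commutators. We prove this degree by degree after lifting to a free group (proposition \ref{onto}). Relative $K$-groups do not appear, and the only results quoted from $K$-theory are the general facts in section \ref{K1}.

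Several ingredients are borrowed. Section \ref{additive} is a condensed form of Kakde's additive theory \cite{K10a,K10,K13}, and lemma \ref{relation} is his formula. Matching the top component first, and then removing a torsion error with the transfer congruence, is the strategy of J. Ritter and A. Weiss \cite{RW}; see \cite{V}. Factoring into binomials is a standard device for Witt vectors; see \cite{DKNP} for noncommutative rings. Proposition \ref{onto} stands in for \cite[theorem 6.6]{Oliver} (compare \cite{CPT}), and its proof is modelled on R. Coleman's argument in one variable \cite{Coleman}. The logarithm with values in cyclic words is also used, for another purpose, in \cite{PQ}. Lemma \ref{higman} goes back to G. Higman \cite{Higman}. We prove each of these ingredients in the form in which it is needed.

\subsection{The set up}

Write $\G=H\rtimes\Gamma$, where $H$ is a finite $p$-group and $\Gamma\cong\mathbb{Z}_p$ has topological generator $\gamma$. Choose $e$ so that $Z=\Gamma^{p^e}$ is central, and put
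\[
G=\G/Z,\qquad \G_n=\G/Z^{p^n},\qquad \Lambda(\G)=\varprojlim O[\G_n].
\]
Let $\U$ be the set of subgroups of $\G$ containing $Z$. Let $\C$ consist of those $U\in\U$ for which $U/Z$ is cyclic; these are abelian. Put $U_g=\langle g,Z\rangle\in\C$ for $g\in\G$. For $U,V\in\U$ we write $U\prec V$ if $U$ is a subgroup of index $p$ in $V$. Then $U$ is normal in $V$ and contains $[V,V]$. Normalisers and centralisers in $\G$ are written $N(U)$ and $C(g)$.

Let $R$ be $\Lambda(Z)$, its localisation $\Lambda(Z)_{(p)}$, or the $p$-adic completion of the latter. The Frobenius of $O$ and the $p$-power map of $Z$ define an endomorphism $\sigma$ of $R$ with $\sigma(r)\equiv r^p \pmod p$. Put $A(U)=R\otimes_{\Lambda(Z)}\Lambda(U)$, and use the same notation for quotients of $U$ by finite normal subgroups, such as $U^{ab}$.

By \emph{the finite case} we mean the same notation with $\G$ a finite $p$-group, $Z$ a central subgroup, $R=O$ and $A(U)=O[U]$. The groups $\G_n$ are examples.

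\subsection{The Ore set $S$}

The Ore set $S$ of \cite{CFKSV} consists of the $f\in\Lambda(\G)$ for which $\Lambda(\G)/\Lambda(\G)f$ is finitely generated over $O$.

\begin{lemma}\label{ore}
If $R=\Lambda(Z)_{(p)}$, then $A(\G)=\Lambda(\G)_S$. The same holds with $U$ or $U^{ab}$ in place of $\G$.
\end{lemma}

\pf By Weierstrass preparation, $S$ contains $\Lambda(Z)\setminus p\Lambda(Z)$. Conversely, let $f\in S$ and $M=\Lambda(\G)/\Lambda(\G)f$. As $M/pM$ is finite, it vanishes on localising at $(p)$, so $M_{(p)}=0$ by Nakayama's lemma. Thus $f$ has a left inverse in the noetherian ring $A(\G)$, and is a unit there. \qed

\subsection{Trace ideals}

If $U,V\in\U$ and $U$ is normal in $V$, let $T_{U,V}$ be the image of $a\mapsto\sum_{v\in V/U}vav^{-1}$ on $A(U^{ab})$. It is an ideal in the ring of $V$-invariants. Put $T_U=T_{U,N(U)}$.

\begin{lemma}\label{ideals}
For $i\geq0$, the intersection $p^iT_{U,V}\cap\Lambda(U^{ab})$ is the same for the three choices of $R$.
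\end{lemma}

\pf The elements of $U^{ab}$ lying over $\{\gamma^j:0\leq j<p^e\}$ form an $R$-basis of $A(U^{ab})$ which is permuted by $V/U$. So $p^iT_{U,V}$ consists of the invariant elements in which the coefficient of each basis element is divisible by $p^i$ times the order of its stabiliser. Now use $p^kR\cap\Lambda(Z)=p^k\Lambda(Z)$. \qed

\section{The additive side}\label{additive}

This section includes the finite case. We work in the ordinary group rings $R[\G]$ and $R[U^{ab}]$ of the abstract groups. They map onto $A(\G)$ and $A(U^{ab})$, and we define $T_{U,V}$ and $T_U$ in them as above. Let $a\mapsto[a]$ be the projection from $R[\G]$ to the free module $R[\Conj(\G)]$ on the conjugacy classes. Its kernel is spanned by the elements $ab-ba$. Define
\[
\varphi(r[g])=\sigma(r)[g^p],\qquad
t_U(r[g])=r\sum_{\substack{s\in U\backslash\G\\ sgs^{-1}\in U}}sgs^{-1}\in R[U^{ab}].
\]
For $U\in\C$, let $\eta_U$ be the projection of $R[U]$ which keeps exactly the terms $rg$ with $U_g=U$, and put $\beta_U=\eta_Ut_U$.

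If $[V,V]\subseteq U\subseteq V$, let $\pi$ be the projection from $R[U^{ab}]$ to $R[U/[V,V]]$, and let $\nr$ and $\tr$ be the norm and the trace from $R[V^{ab}]$ to this subring. The trace multiplies the terms belonging to $U/[V,V]$ by $[V:U]$ and deletes the others.

\subsection{The additive theorem}

\begin{theorem}\label{add}
(a) Let $(a_U)\in\prod_{U\in\U}R[\frac1p][U^{ab}]$ be invariant under conjugation by $\G$, with $\tr(a_V)=\pi(a_U)$ whenever $U\prec V$. Then there is a unique $\ell\in R[\frac1p][\Conj(\G)]$ such that $a_U=t_U(\ell)$ for all $U$.

(b) An element $\ell\in R[\frac1p][\Conj(\G)]$ has coefficients in $R$ if and only if $\beta_U(\ell)\in T_U$ for all $U\in\C$.
\end{theorem}

\pf By the definition of $t_U$,
\begin{equation}\label{coeff}
\big(\text{coefficient of $g$ in }t_{U_g}(\ell)\big)=[C(g):U_g]\cdot\big(\text{coefficient of $[g]$ in }\ell\big).
\end{equation}

(a) By (\ref{coeff}) and invariance, there is exactly one $\ell$ such that, for every $g$, the difference $d_U=a_U-t_U(\ell)$ has coefficient zero at $g$ when $U=U_g$. For $U\prec V$, splitting the cosets of $V$ into cosets of $U$ gives $\tr\circ t_V=\pi\circ t_U$. Hence $\tr(d_V)=\pi(d_U)$.

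We show that $d_V=0$ by induction on $[V:Z]$. Let $g\in V$. If $V=U_g$, the coefficient of $g$ in $d_V$ is zero by construction. Otherwise $U_g\subseteq U\prec V$ for some $U$, and the coefficient is zero because $\tr(d_V)=\pi(d_U)=0$.

(b) We have $\beta_U([g])=0$ unless $U=U_h$ for a conjugate $h$ of $g$, and then $\beta_U([g])=\sum_{v\in N(U)/U}vhv^{-1}\in T_U$. Conversely, the coefficient of $g$ in any element of $T_{U_g}$ is a multiple of $[C(g):U_g]$, so we conclude by (\ref{coeff}). \qed

\begin{lemma}\label{phi}
Let $U\in\C$. Put $\delta_U=1$ if $U=Z$ and $\delta_U=0$ otherwise. Then
\[
\beta_U(\varphi\ell)=\delta_U\,\varphi\beta_Z(\ell)+p\sum_{U\prec V\in\C}\varphi\beta_V(\ell).
\]
\end{lemma}

\pf We may take $\ell=[g]$. The element $[U:Z]\beta_U([g])$ is the sum of $h=sgs^{-1}$ over those $s\in G$ for which $U_h=U$. The formula follows, because $U_{h^p}=U$ holds exactly when $U\prec U_h$ or $U=U_h=Z$. \qed

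\section{$K_1$ and the norm maps}\label{K1}

The rings $A(U)$ are semilocal, so their units map onto $K_1$ \cite[chapter 1]{Oliver}. For $U\in\U$, coset representatives form a basis of $A(\G)$ as a left $A(U)$-module. Let $M_U(y)$ be the matrix of right multiplication by $y$, with its entries projected to $A(U^{ab})$, and put
\[
\theta_U(y)=\det M_U(y),\qquad \theta=(\theta_U)_{U\in\U}.
\]
On $K_1(A(\G))$, the map $\theta_U$ is the norm to $K_1(A(U))$ followed by the projection to $A(U^{ab})^\times$. The same matrices are defined for $y\in R[\G]$, and then the trace of $M_U(y)$ is $t_U([y])$.

The subgroup $SK_1(\Lambda(\G))$ consists of the classes which become trivial in $K_1(K[\G_n])$ for every $n$. A class in $K_1(K[\G_n])$ is trivial if and only if its determinant is $1$ in every irreducible representation of $\G_n$ over $\overline K$. This is the injectivity of the reduced norm over $p$-adic fields \cite[chapter 2]{Oliver}.

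\section{Logarithm and integral logarithm}

\subsection{The formal logarithm}

Let $X$ be a central variable and $\mathcal W=1+XR[\G][[X]]$. We extend $\varphi$ to power series by $\varphi(X)=X^p$, and the linear maps and $M_U$ coefficientwise. For $w\in\mathcal W$ put
\[
L(w)=\Big(1-\frac{\varphi}{p}\Big)[\log w].
\]
For $a\in R[\G]$ this gives
\begin{equation}\label{lambda}
L(1-Xa)=-\sum_{k\geq1}\lambda_k(a)X^k,\qquad \lambda_k(a)=\frac{[a^k]-\varphi[a^{k/p}]}{k},
\end{equation}
where the term $\varphi[a^{k/p}]$ is omitted if $p\nmid k$. Apart from the assertion about $\theta_U$, the next lemma holds for any group $\G$.

\begin{lemma}\label{formal}
(a) Every $w\in\mathcal W$ is an $X$-adically convergent product of binomials $1-rX^ng$ with $r\in R$, $n\geq1$ and $g\in\G$.

(b) The map $w\mapsto[\log w]$ is a homomorphism, and $\log\theta_U(w)=t_U[\log w]$.

(c) The coefficients of $L(w)$ lie in $R[\Conj(\G)]$. In particular, so do all the $\lambda_k(a)$.
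\end{lemma}

\pf (a) If $w\equiv1\pmod{X^n}$, then dividing by finitely many binomials of degree $n$ makes it congruent to $1$ modulo $X^{n+1}$.

(b) Since $[ab]=[ba]$, the derivative of $[\log w]$ with respect to $X$ is $[w'w^{-1}]$, and this is additive in $w$. The second assertion is the identity $\log\det=\operatorname{trace}\log$.

(c) By (a) and (b) we may suppose that $w$ is a binomial. By (\ref{lambda}) the claim is then that $r^{pm}\equiv\sigma(r)^m\pmod{pm}$ for all $m\geq 1$, which follows from $r^p\equiv\sigma(r)\pmod p$. \qed

\subsection{Integral logarithm for finite groups}

Here we are in the finite case. In $O[\G]$, or in the group ring of a subquotient, let $I$ be the augmentation ideal and $J$ the maximal ideal. The ideal $J$ is nilpotent modulo $p$. So for a polynomial $w\in1+XJ[X]$, the series $\log w$ converges at $X=1$, with sum $\log w(1)$. Also $\theta_U(w)\in1+XJ[X]$, since $M_U(w-1)$ is nilpotent modulo $p$.

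We may therefore put $X=1$ in lemma \ref{formal}, applied to the polynomials $1+X(y-1)$ with $y\in1+J$. We find that $\log\theta_U(y)=t_U[\log y]$, and that
\[
L:1+J\rightarrow O[\Conj(\G)],\qquad L(y)=\Big(1-\frac{\varphi}{p}\Big)[\log y]=-\sum_{k\geq1}\lambda_k(1-y),
\]
is a continuous homomorphism.

\begin{proposition}\label{onto}
$L(1+I^2)$ contains $[I^2]$.
\end{proposition}

\pf It suffices to find, for each $n\geq2$ and $b\in[I^n]$, an element $a\in I^n$ with $L(1-a)\equiv b\pmod{[I^{n+1}]}$. Successive approximation then gives the result, as the powers of $I$ tend to zero.

Choose a free group $F$ on generators $f_1,\dots,f_d$ which maps onto $\G$. Let $I_F$ be the augmentation ideal of $O[F]$, and put $D_m=[I_F^m]\subseteq O[\Conj(F)]$. The Magnus substitution $f_i\mapsto1+Y_i$ identifies $O[F]/I_F^{n+1}$ with the free algebra $O\langle Y_1,\dots,Y_d\rangle$ modulo words of length greater than $n$. Hence $D_0/D_{n+1}$ is a free $O$-module, with basis the words of length at most $n$ taken up to rotation. This absence of torsion is the reason for passing to $F$.

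\medskip
\noindent{\bf Step 1.} \emph{We have $\varphi(D_m)\subseteq D_m$ for all $m$.} The ideal $I_F^m$ is spanned over $O$ by products $(g_1-1)\cdots(g_m-1)$ with $g_i\in F$, and
\[
\varphi[(g_1-1)\cdots(g_m-1)]=\sum_{B\subseteq\{1,\dots,m\}}(-1)^{m-|B|}\Big[\Big(\prod_{i\in B}g_i\Big)^p\Big],
\]
with the products in increasing order. Expand the right side as a formal noncommutative polynomial in the $g_i-1$. It vanishes when any one of these variables is set to zero. So each of its monomials contains all $m$ variables.

Thus $\psi=\varphi/p$ acts on the vector space $E=(D_0/D_{n+1})[\frac1p]$.

\medskip
\noindent{\bf Step 2.} \emph{The map $\psi$ preserves $D_n/D_{n+1}\subset E$.} Let $a\in I_F^n$. Every $\lambda_k(a)$ lies in $D_0$ by lemma \ref{formal}(c). If $k\neq1,p$, then $k\lambda_k(a)\in D_{n+1}$ by step 1, and hence
\begin{equation}\label{higher}
\lambda_k(a)\in D_{n+1}\qquad(k\neq1,p).
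\end{equation}
In the same way $\lambda_p(a)\in D_n$, because $D_0/D_n$ is also torsion free. The claim follows, since in $E$ we have
\begin{equation}\label{lower}
\lambda_1(a)=[a],\qquad \lambda_p(a)=-\psi[a].
\end{equation}

\medskip
\noindent{\bf Step 3.} \emph{The powers of $\psi$ tend to zero on $D_2/D_{n+1}$.} This group is generated by the elements $c[(g-1)(h-1)]$ with $c\in O$ and $g,h\in F$. Writing $g^{p^j}=\exp(p^j\log g)$ in $(O[F]/I_F^{n+1})[\frac1p]$, we get
\[
\psi^j\big(c[(g-1)(h-1)]\big)=\sigma^j(c)\sum_{k=1}^n\frac{p^{j(k-1)}}{k!}\big[(\log gh)^k-(\log g)^k-(\log h)^k\big].
\]
The term $k=1$ is zero. To see this, apply lemma \ref{formal}(b) to $1+X(g-1)$ and $1+X(h-1)$; the series become polynomials over $E$, and we put $X=1$. The other terms tend to zero as $j\to\infty$.

\medskip
By steps 2 and 3, the series $\sum_j\psi^j$ inverts $1-\psi$ on $D_n/D_{n+1}$. Lift $b$ to $D_n$ and choose $a\in I_F^n$ with $(1-\psi)[a]=-b$ in $E$. Since $[I^{n+1}]$ is closed, (\ref{higher}) and (\ref{lower}) show that the image of $a$ in $O[\G]$ has the required property. \qed

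\begin{lemma}\label{higman}
Let $P$ be a finite abelian $p$-group. If $u\in O[P]$ has augmentation $1$ and $\log u=0$, then $u\in P$.
\end{lemma}

\pf For each character $\chi$ of $P$, the principal unit $\chi(u)$ has logarithm zero, so it lies in $\mu_{p^\infty}$. The coefficients $u_g=|P|^{-1}\sum_\chi\chi(u)\chi(g)^{-1}$ of $u$ therefore lie in $\mathbb{Q}(\mu_{p^\infty})\cap K$, which is $\mathbb{Q}$ because $K$ is unramified. They are integral away from $p$ and lie in $O$, so they are integers. Parseval's identity gives $\sum u_g^2=1$, and we also have $\sum u_g=1$. \qed

\section{The main result}

\subsection{Relation between the maps $\theta$ and $\beta$}

For $V\in\C$ and a unit $a$ of $A(V)$, put
\[
\alpha_V(a)=a^p/\nr(a)\quad(V\neq Z),\qquad \alpha_Z(a)=a^p/\varphi(a).
\]
The norm is taken to $A(U)$ for the unique $U\prec V$. It is the product of the twists of $a$ by the characters of $V/U$, as in \cite{K10}. The ring homomorphism $\varphi$ also maps $A(V)$ into $A(U)$. For a tuple of units $x=(x_V)$ and $U\in\C$, put
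\[
u_U(x)=\prod_{U\prec V\in\C}\varphi(\alpha_V(x_V)),\qquad q_U(x)=\frac{\alpha_U(x_U)}{u_U(x)}.
\]
These definitions apply equally to the rings $R[V][[X]]$.

\begin{lemma}\label{relation}
Suppose that $x_V\in1+XR[V][[X]]$ for all $V\in\C$, or that we are in the finite case and $x_V\in1+J$ for all $V\in\C$. If $\log x_V=t_V(\ell)$ for all $V\in\C$, then
\[
\log q_U(x)=p\,\beta_U\Big(\Big(1-\frac{\varphi}{p}\Big)\ell\Big).
\]
\end{lemma}

\pf For $V\neq Z$ we have $\log\circ\nr=\tr\circ\log$ and $p-\tr=p\eta_V$, so $\log\alpha_V(x_V)=p\beta_V(\ell)$. Also $\log\alpha_Z(x_Z)=(p-\varphi)\beta_Z(\ell)$. Now apply lemma \ref{phi}. \qed

\subsection{Statement of the main theorems}

For $U\prec V$, extend the transfer $V^{ab}\to U^{ab}$ to a ring homomorphism $\ver:A(V^{ab})\to A(U^{ab})$ which acts on $R$ by $\sigma$. Recall that $\ver(g)=g^p$ for $g\notin U$, and $\ver(g)=\prod_{v\in V/U}vgv^{-1}$ for $g\in U$. The values of $\ver$ are $V$-invariant.

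\begin{definition}
Let $\Phi_R$ be the set of $x=(x_U)\in\prod_{U\in\U}A(U^{ab})^\times$ with the following properties.
\begin{itemize}
\item[M1.] $\nr(x_V)=\pi(x_U)$ whenever $[V,V]\subseteq U\subseteq V$.
\item[M2.] $x_{gUg^{-1}}=gx_Ug^{-1}$ for all $U\in\U$ and $g\in\G$.
\item[M3.] $\ver(x_V)\equiv x_U\pmod{T_{U,V}}$ whenever $U\prec V$.
\item[M4.] $\alpha_U(x_U)\equiv u_U(x)\pmod{pT_U}$ for all $U\in\C$.
\end{itemize}
We write $\Phi$ for $\Phi_R$ when $R=\Lambda(Z)$ and in the finite case. When $R=\Lambda(Z)_{(p)}$ we write $\Phi_S$ and $\theta_S$ for $\Phi_R$ and $\theta$.
\end{definition}

Given M2, each congruence is between units of a ring of invariants, modulo an ideal of that ring. Hence $\Phi_R$ is a group, and M4 says that $q_U(x)\in1+pT_U$.

\begin{theorem}\label{main1}
The homomorphism $\theta$ on $K_1(\Lambda(\G))$ has kernel $SK_1(\Lambda(\G))$ and image $\Phi$.
\end{theorem}

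\begin{theorem}\label{main2}
We have $\theta_S(K_1(\Lambda(\G)_S))\subseteq\Phi_S$ and
\[
\Phi_S\cap\prod_{U\in\U}\Lambda(U^{ab})^\times=\theta(K_1(\Lambda(\G))).
\]
Both assertions also hold for the $p$-adic completion of $\Lambda(\G)_S$.
\end{theorem}

\subsection{The proof}

\begin{lemma}\label{contain}
For each choice of $R$, and in the finite case, $\theta(y)\in\Phi_R$ for all $y\in A(\G)^\times$.
\end{lemma}

\pf Both sides of M1 are the determinant of $y$ on the free $A(U/[V,V])$-module $A(V^{ab})\otimes_{A(V)}A(\G)$. Condition M2 holds because left multiplication by $g$ commutes with right multiplication by $y$. For the same reason it holds for $\theta(w)$ with $w\in\mathcal W$.

Choose $a\in R[\G]$ mapping to $1-y$, and let $\tilde y=1-Xa\in\mathcal W$. By \emph{specialising} a polynomial over $R[U^{ab}]$ we mean putting $X=1$ and mapping to $A(U^{ab})$. The components of $\tilde x=\theta(\tilde y)$ are polynomials which specialise to those of $\theta(y)$.

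\medskip
\noindent M4. By lemmas \ref{formal}(b) and \ref{relation},
\[
q_U(\tilde x)=\exp\big(p\,\beta_U(L(\tilde y))\big).
\]
The series $\beta_U(L(\tilde y))$ lies in $XT_U[[X]]$, by lemma \ref{formal}(c) and theorem \ref{add}(b). Since $p^k/k!\in p\mathbb{Z}_p$ for $k\geq1$, we get $q_U(\tilde x)\in1+pT_U[[X]]$.

By its definition, $q_U(\tilde x)$ is a quotient $Q_1/Q_2$ of $N(U)$-invariant polynomials which specialise to units. The polynomial $Q_1-Q_2=Q_2(q_U(\tilde x)-1)$ has coefficients in $pT_U$. Specialising it gives M4.

\medskip
\noindent M3. Replacing $y$ by a unit of $A(V)$ which represents its norm, we may assume that $V=\G$. Put $\ver(X)=X^p$. It is enough to prove that
\[
\ver(\theta_V(w))\equiv\theta_U(w)\pmod{T_{U,V}[[X]]}
\]
for all $w\in\mathcal W$, since we can then take $w=\tilde y$ and specialise. Both sides are $V$-invariant, and they are continuous and multiplicative in $w$. By lemma \ref{formal}(a) we may take $w=1-\rho g$ with $\rho=rX^n$.

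The ideal $T_{U,V}$ contains $p$, so the left side is congruent to $1-\rho^p\ver(g)$. If $g\notin U$, the basis $1,g,\dots,g^{p-1}$ gives $\theta_U(w)=1-\rho^pg^p$, as required. If $g\in U$, then
\[
\theta_U(w)=\prod_{v\in V/U}(1-\rho\,vgv^{-1}).
\]
The terms of the expanded product are indexed by the subsets of $V/U$, and $V/U$ permutes its nonempty proper subsets freely. Hence $\theta_U(w)\equiv1+(-\rho)^p\ver(g)\equiv1-\rho^p\ver(g)$. \qed

\begin{lemma}\label{torsion}
In the finite case, let $x\in\Phi$ and suppose that $x_\G$ has augmentation $1$. Then every $x_U$ lies in $1+J$. If moreover $\log x_U=0$ for all $U$, then $x=\theta(g)$ for some $g\in\G$.
\end{lemma}

\pf The first assertion follows from M1 by induction on $[\G:U]$. For the second, lemma \ref{higman} shows that $x_\G$ is the image of some $g\in\G$. The components of $\theta(g)$ have logarithm zero, so after dividing by $\theta(g)$ we may assume that $x_\G=1$.

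It remains to show that $x_V=1$ implies $x_U=1$ when $U\prec V$. By M1 the augmentation of $x_U$ is $1$, so $x_U\in U^{ab}$ by lemma \ref{higman}. By M3 we have $x_U-1\in T_{U,V}$. The coefficient of the identity in any element of $T_{U,V}$ is divisible by $p$, so $x_U=1$. \qed

\begin{proposition}\label{finite}
In the finite case, $\theta(O[\G]^\times)=\Phi$.
\end{proposition}

\pf Let $x\in\Phi$. By lemma \ref{contain} we are free to divide $x$ by values of $\theta$. Lifting $x_\G$ to a unit of $O[\G]$, we may therefore assume that $x_\G=1$. Then all the $x_U$ lie in $1+J$. By M1, M2 and theorem \ref{add}(a), there is an $\ell\in K[\Conj(\G)]$ with
\[
\log x_U=t_U(\ell)\qquad\text{for all }U\in\U.
\]
Put $b=(1-\varphi/p)\ell$. By lemma \ref{relation} and M4,
\[
p\beta_U(b)\in\log(1+pT_U)\subseteq pT_U\qquad\text{for all }U\in\C.
\]
Hence $b\in O[\Conj(\G)]$ by theorem \ref{add}(b).

The image of $b$ in $O[\G^{ab}]$ is $(1-\varphi/p)\log x_\G=0$. The kernel of $O[\G]\to O[\G^{ab}]$ is the ideal generated by the elements $gh-hg$, and these lie in $I^2$. So $b\in[I^2]$, and proposition \ref{onto} gives $y\in1+I^2$ with $L(y)=b$.

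On $K[\Conj(\G)]$ two distinct powers of $\varphi$ coincide, because $\G$ is finite and $\sigma$ has finite order. Thus $p$ is not an eigenvalue of $\varphi$, and $[\log y]=\ell$. Now lemma \ref{torsion} applies to $x/\theta(y)$, and gives $x=\theta(yg)$ for some $g\in\G$. \qed

\medskip
\noindent{\bf Proof of theorem \ref{main1}:} The image of $\theta$ lies in $\Phi$ by lemma \ref{contain}. Let $x\in\Phi$. Its reduction modulo $Z^{p^n}$ satisfies M1--M4 for $\G_n$. Consider the set of $y\in\Lambda(\G)^\times$ for which $\theta(y)$ has the same reduction. It is nonempty by proposition \ref{finite}, since units of $O[\G_n]$ lift to the local ring $\Lambda(\G)$. These sets are compact and decrease with $n$, so they have a common point $y$. Then $\theta(y)=x$.

For the kernel we may again work in each $\G_n$. If $\chi$ is a character of $U^{ab}$, then $\chi(\theta_U(y))$ is the determinant of $y$ in the representation induced from $\chi$. Every irreducible representation of a finite $p$-group is induced from a one dimensional character of a subgroup containing the centre. So $\theta(y)=1$ if and only if $y$ has determinant $1$ in all irreducible representations of all the $\G_n$. By section \ref{K1}, this says that $y\in SK_1(\Lambda(\G))$. \qed

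\medskip
\noindent{\bf Proof of theorem \ref{main2}:} The inclusion follows from lemmas \ref{ore} and \ref{contain}. By lemma \ref{ideals}, the conditions M1--M4 on a tuple in $\prod\Lambda(U^{ab})^\times$ do not depend on $R$. So the intersection is $\Phi$, and theorem \ref{main1} applies. \qed

\section{Cyclic subgroups alone}\label{cyclic}

This section is not needed for the main theorems. It settles the statements of \cite[section 5.3]{K10}. Take $R=\Lambda(Z)$ and put $\theta_\C=(\theta_U)_{U\in\C}$. Let $\Phi_\C$ be the group of tuples indexed by $\C$ which satisfy M1, M2 and M4. These are the map $\theta^G$ and the group $\Phi^G$ of \cite{K10}, where our M4 is called M3. As in \cite{SV}, the transfer is understood to act on $O$ by Frobenius.

Lemma \ref{contain} proves the inclusion of the image of $\theta_\C$ in $\Phi_\C$, together with its localised version. However, each of the two theorems of \cite{K10} implies that this image is all of $\Phi_\C$.

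\begin{proposition}
If $G$ is cyclic, then $\theta_\C=\theta$ and $\Phi_\C=\Phi$. Otherwise $\theta_\C:K_1(\Lambda(\G))\to\Phi_\C$ is not surjective.
\end{proposition}

\pf If $G$ is cyclic, then $\C=\U$, the group $\G$ is abelian, and M1 says that $x=\theta(x_\G)$. This proves the first assertion. Suppose that $G$ is not cyclic and that $\theta_\C$ is surjective. Let $\Delta$ be the group of elements of $p$-power order in $\Phi_\C$.

We first show that $\Delta=\theta_\C(H)$. Let $y$ be a unit with $\theta_\C(y)\in\Delta$. The image of $\theta_Z(y)$ in the residue field is the $|G|$-th power of that of $y$, so both are $1$. By (\ref{coeff}) we have $[\log y]=0$ for every $\G_n$. Hence the augmentation of $y$ is $1$, or possibly $-1$ if $p=2$. In the latter case we replace $y$ by $-y$, as $\theta_\C(-1)=1$. Lemma \ref{torsion} and compactness give $\theta(y)=\theta(g)$ with $g\in\G$. Since $\theta_Z(g)=\pm g^{|G|}$ has finite order, $g$ lies in $H$.

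Let $r\geq1$ be the minimal number of generators of $\overline H=H/[\G,\G]$. We have shown that $\Delta$ is a quotient of $\overline H$, so its $p$-rank is at most $r$. Note also that $G^{ab}=\overline H\times\Gamma/Z$.

Suppose that $p=2$. Put $x_U=-1$ on one conjugacy class of maximal members of $\C$, and $x_U=1$ elsewhere. This tuple lies in $\Delta$, since $\nr(-1)=\alpha_U(-1)=1$. The Frattini quotient of $G$ has rank $d\geq\max(r,2)$ and is covered by the images of the maximal members of $\C$. So there are at least $2^d-1>r$ such classes, a contradiction.

Suppose that $p$ is odd. Let $m$ be the number of conjugacy classes of maximal $U\in\C$ with $U\cap H\neq1$. For such a $U$, choose $z$ of order $p$ in the cyclic group $U\cap H$. It is fixed by the pro-$p$ group $N(U)$, and $\nr(z)=\alpha_U(z)=1$. Placing the conjugates of $z$ at the conjugates of $U$, and $1$ elsewhere, gives an element of $\Delta$. Hence $m\leq r$. On the other hand, $\overline H$ is covered by $m$ cyclic subgroups, so $m\geq(p^r-1)/(p-1)$. Therefore $m=r=1$.

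It follows that the $p$-group $G$ permutes transitively the lines in the Frattini quotient of $H$. The number of these lines is prime to $p$, so there is only one, and $H=\langle h\rangle$ is cyclic. As $G$ is not cyclic, $e\geq1$. The normal subgroup $HZ$ is maximal in $\C$, because $h$ is not a $p$-th power in $G^{ab}$. Since $m=1$, every $U\in\C$ not contained in $HZ$ meets $H$ trivially.

Now $\theta_U(h)$ is the transfer of $h$ and lies in $U\cap H$, so it is $1$ for all these $U$. Also
\[
\theta_{HZ}(h)=\prod_{i=0}^{p^e-1}\gamma^ih\gamma^{-i}=(h\gamma)^{p^e}\gamma^{-p^e}\in U_{h\gamma}\cap H=1.
\]
By M1 we get $\theta_\C(h)=1$. Thus $\Delta=1$, which contradicts $m=1$. \qed

\begin{thebibliography}{99}

\bibitem{CPT} T. Chinburg, G. Pappas and M. J. Taylor, \emph{$K_1$ of a $p$-adic group ring I. The determinantal image}, J. Algebra 326 (2011), 74--112.

\bibitem{CFKSV} J. Coates, T. Fukaya, K. Kato, R. Sujatha and O. Venjakob, \emph{The $GL_2$ main conjecture for elliptic curves without complex multiplication}, Publ. Math. IH\'ES 101 (2005), 163--208.

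\bibitem{Coleman} R. Coleman, \emph{Local units modulo circular units}, Proc. Amer. Math. Soc. 89 (1983), 1--7.

\bibitem{DKNP} E. Dotto, A. Krause, T. Nikolaus and I. Patchkoria, \emph{Witt vectors with coefficients and characteristic polynomials over non-commutative rings}, arXiv:2002.01538.

\bibitem{Higman} G. Higman, \emph{The units of group-rings}, Proc. London Math. Soc. (2) 46 (1940), 231--248.

\bibitem{K10a} M. Kakde, \emph{$K_1$ of some noncommutative group rings}, arXiv:1003.3772.

\bibitem{K10} M. Kakde, \emph{$K_1$ of some Iwasawa algebras}, arXiv:1005.4152.

\bibitem{K13} M. Kakde, \emph{The main conjecture of Iwasawa theory for totally real fields}, Invent. Math. 193 (2013), 539--626; arXiv:1008.0142.

\bibitem{Kato} K. Kato, \emph{$K_1$ of some non-commutative completed group rings}, $K$-Theory 34 (2005), 99--140.

\bibitem{Oliver} R. Oliver, \emph{Whitehead groups of finite groups}, London Math. Soc. Lecture Note Series 132, Cambridge University Press, 1988.

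\bibitem{PQ} A. P\'al and G. Quick, \emph{On the completed group algebra and formality for pro-$p$ groups}, arXiv:2612.15091.

\bibitem{RW} J. Ritter and A. Weiss, \emph{On the ``main conjecture'' of equivariant Iwasawa theory}, J. Amer. Math. Soc. 24 (2011), 1015--1050.

\bibitem{SV} P. Schneider and O. Venjakob, \emph{$K_1$ of certain Iwasawa algebras, after Kakde}, in: Noncommutative Iwasawa main conjectures over totally real fields, Springer Proc. Math. Stat. 29 (2013), 79--123; arXiv:1110.6362.

\bibitem{V} O. Venjakob, \emph{On the work of Ritter and Weiss in comparison with Kakde's approach}, arXiv:1110.6366.

\bibitem{Wall} C. T. C. Wall, \emph{Norms of units in group rings}, Proc. London Math. Soc. (3) 29 (1974), 593--632.

\end{thebibliography}

\end{document}
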